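\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\Hb}{\mathcal H^{\beta}_{\infty}}
\newcommand{\PP}{\mathcal P_{\delta,\tau}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of the fractional Boxing inequality on John domains]
{A short proof of the fractional Boxing inequality on John domains
with the BBM factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lahti, Li and Wang proved a Boxing inequality for the improved relative
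fractional perimeter of order $\delta$ on $s$-John domains,
$1\le s\le\frac{n}{n-\delta}$, with the Bourgain--Brezis--Mironescu (BBM)
factor $1-\delta$. We give a short proof of the full statement, with an
explicit constant, that quotes only the Lebesgue density theorem and the
$5r$-covering theorem. The BBM factor comes from bisecting a segment once.
Arbitrary measurable sets are reached by applying one covering argument either
to the set or to its complement. The functional Boxing inequality and the
fractional Poincar\'e--Wirtinger trace inequality follow by integration over
level sets, without approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$. Gustin's Boxing inequality \cite{Gustin} says that a smooth bounded
open set in $\IR^n$ can be covered by balls whose radii $r_i$ make
$\sum_i r_i^{n-1}$ at most a dimensional multiple of its perimeter.
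Ponce--Spector \cite[Theorem 1.2]{PS} found the fractional counterpart: for
$\delta\in(0,1)$, each bounded open set $U$ has a covering with
\[
 \sum_i r_i^{n-\delta}\le C(n)\,\delta(1-\delta)
 \int_U\int_{\IR^n\setminus U}\frac{dx\,dy}{|x-y|^{n+\delta}}.
\]
They also obtained a relative version in smooth domains
\cite[Proposition 4.5]{PS}. For related inequalities in metric measure spaces,
see Kline--Lahti--Li--Zhou \cite{KLLZ}.

Huang--Lahti--Li--Wang \cite{HLLW} extended the relative inequality to
measurable subsets of $s$-John domains, keeping the
Bourgain--Brezis--Mironescu (BBM) factor $1-\delta$. Their theorem is about
sets, but its proof, the only one we know of, passes through trace, density
and extension theorems for fractional Sobolev functions.

\begin{ques*}
Can the covering be constructed directly from the set, and estimated by
elementary means?
\end{ques*}

We show that it can.

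\subsection{John domains}
For a bounded domain $\Omega\subset\IR^n$, write
$d(y)=\dist(y,\partial\Omega)$. Let $s\ge1$. As in \cite{HLLW}, we call
$\Omega$ an \emph{$s$-distance John domain}, with center $x_J\in\Omega$ and
constant $C_J\ge1$, if for every $x\in\Omega$ there is a rectifiable curve
$\sigma\colon[0,1]\to\Omega$ from $x$ to $x_J$ such that
\begin{equation}\label{john}
 |\sigma(t)-x|^s<C_J\,d(\sigma(t)),\qquad 0\le t\le1.
\end{equation}
Bounded Lipschitz domains have this property with $s=1$, and larger $s$ allows
outward cusps.

\subsection{Boxing inequalities on John domains}
For $\delta,\tau\in(0,1)$, the \emph{improved fractional energy} of a measurable
function $f\colon\Omega\to\IR$ and the \emph{improved relative fractional
perimeter} of a measurable set $U\subset\Omega$ are
\[
 [f]_{\delta,\tau}:=\int_\Omega\int_{|x-y|<\tau d(y)}
 \frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\,dx\,dy,
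 \qquad \PP(U,\Omega):=[\chi_U]_{\delta,\tau}.
\]
Our purpose is to reprove the following result, which is
\cite[Theorem 1.1]{HLLW}. Coverings are countable, and may be finite or empty.

\begin{thm}\label{geometric}
Fix $\delta,\tau,\gamma\in(0,1)$ and $1\le s\le\frac n{n-\delta}$, and let
$\Omega\subset\IR^n$ be an $s$-distance John domain. Every Lebesgue measurable
$U\subset\Omega$ with $|U|\le\gamma|\Omega|$ can be covered, apart from a
Lebesgue null set $\mathcal N_U$, by balls $B(x_i,r_i)$ satisfying
\begin{equation}\label{eq:geometric}
 \sum_i r_i^{s(n-\delta)}\le C(1-\delta)\,\PP(U,\Omega),
\end{equation}
where $C=C(n,\tau,s,\gamma,C_J,\diam\Omega)$. The set $\mathcal N_U$ is empty
when $U$ is open.
\end{thm}

The functional form \cite[Theorem 1.3]{HLLW} comes from the same covering. Below,
$f_\Omega$ is the mean of $f$, $f^*$ is its precise representative, and the
integral is a Choquet integral; see Section \ref{sec:prelim}.

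\begin{thm}\label{functional}
With $\delta,\tau,s,\Omega$ as in Theorem \ref{geometric}, all
$f\in L^1(\Omega)$ satisfy
\[
 \int_\Omega|f^*-f_\Omega|\,d\mathcal H^{s(n-\delta)}_\infty
 \le C(1-\delta)[f]_{\delta,\tau},\qquad C=C(n,\tau,s,C_J,\diam\Omega).
\]
\end{thm}

In \cite{HLLW}, the estimate \eqref{eq:geometric} is first proved for open sets
that miss a ball around $x_J$. The BBM factor is imported there from
\cite[Lemma 4.1]{PS}, which rests on the Poincar\'e inequality of \cite{BBM}.
A cut-off and the trace inequality of Myyryl\"ainen--P\'erez--Weigt \cite{MPW}
then give Theorem \ref{functional} for continuous functions. The passage to
general $f$ uses a density theorem for the improved energy, an estimate for the
non-Lebesgue points obtained through an extension theorem, and the capacity
properties of the dyadic Hausdorff content. Theorem \ref{geometric} is deduced
last, from the case $f=\chi_U$.

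Our proof of Theorem \ref{geometric} needs none of these results. It has three
steps.
\begin{enumerate}
\item In a ball half filled by a set, the triangle inequality through the
midpoint gives the local estimate, including the factor $1-\delta$
(Lemma \ref{half}).
\item If a set fills at most half of a fixed ball around $x_J$, then each of its
density points is close to a half filled ball. This gives a covering
(Proposition \ref{cover}).
\item Step (2) applies to $U$ or to $\Omega\setminus U$, and these have the same
perimeter. In the second case the perimeter is so large that one ball
containing $\Omega$ is a good enough covering of $U$.
\end{enumerate}
The first step replaces the cited BBM inequality. The third, together with the
use of density points, removes the detour through functions.

Several ideas are borrowed. Combining half filled balls with a covering theorem
is Federer's approach to the Boxing inequality \cite{Federer}, also followed in
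\cite{PS}. Finding such a ball by moving along a John curve is the idea of
\cite[Proposition 3.1]{HLLW}, of which step (2) is a variant; compare
Haj\l asz--Koskela \cite{HK} in the first-order case. The statement of
Lemma \ref{half} is contained in \cite[Lemma 4.1]{PS}. Subdividing a segment and
rescaling is a known device for such double integrals. We recall it from
elementary proofs \cite{DMS,RM} of the constancy criterion in \cite{Brezis} and
from Van Schaftingen \cite{VS}, and it serves in \cite{HLLW} to compare two
energies on a ball. Here we bisect once and estimate the part of the integral
that is left over.

\subsection{Consequences for fractional Poincar\'e-type inequalities}
Theorem \ref{functional} yields the fractional Poincar\'e--Wirtinger trace
inequality of \cite{HLLW} in its $L^q$ form.

\begin{cor}\label{trace}
Let $\delta,\tau,s,\Omega,C$ be as in Theorem \ref{functional}, and let
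$1\le q\le\frac{n}{s(n-\delta)}$. If a Radon measure $\mu$ on $\IR^n$ satisfies
$\mu(B(x,r))\le C_\mu r^{qs(n-\delta)}$ for all balls, then
\[
 \|f^*-f_\Omega\|_{L^q(\Omega,d\mu)}\le C_\mu^{1/q}C(1-\delta)[f]_{\delta,\tau}
\]
whenever $f\in L^1(\Omega)$ and $[f]_{\delta,\tau}<\infty$.
\end{cor}

Lebesgue measure with the largest $q$ gives the fractional Sobolev--Poincar\'e
inequality, and $d\mu=|x|^{s(n-\delta)-n}dx$ with $q=1$ gives the Hardy-type
inequality.

\medskip
\noindent\textbf{Structure.}
Section \ref{sec:prelim} fixes notation and records two elementary estimates.
Theorem \ref{geometric} is proved in Section \ref{sec:geometric}, independently
of the later sections. Section \ref{sec:functional} treats
Theorem \ref{functional} and Corollary \ref{trace}, and
Section \ref{sec:special} gives the constants for $s=1$.

\section{Preliminaries}\label{sec:prelim}

From now on $\delta,\tau,s,\Omega$ are as in Theorem \ref{geometric}, and
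\[
 \beta:=s(n-\delta)\le n,\qquad D:=\diam\Omega.
\]
Balls are open, and $\omega_n$ is the volume of the unit ball. Note that
$\Omega\subset B(x_J,D)$. For measurable $E\subset\Omega$, let $E^{(1)}$ be the
set of $x\in\Omega$ at which $|E\cap B(x,r)|/|B(x,r)|\to1$ as $r\to0$. The
Lebesgue density theorem says that $E^{(1)}$ and $E$ differ by a null set. The
$5r$-covering theorem \cite[Theorem 1.2]{Heinonen} says that a family of balls
with bounded radii has a countable disjoint subfamily whose fivefold concentric
enlargements cover the union of the family.

\subsection{Hausdorff content and Choquet integral}
We set
\[
 \Hb(A):=\inf\Big\{\sum_i r_i^\beta: A\subset\bigcup_iB(x_i,r_i)\Big\},\qquad
 \int_\Omega|g|\,d\Hb:=\int_0^\infty\Hb(\{|g|>t\})\,dt.
\]
The content in \cite{HLLW} carries a normalizing factor, which lies between two
positive dimensional constants.

Since $\beta\le n$, every ball satisfies
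$|\Omega\cap B(x,r)|\le\omega_n\min\{r,D\}^n\le\omega_nD^{n-\beta}r^\beta$.
Summing over a covering, we get for measurable $A\subset\Omega$
\begin{equation}\label{volume}
 D^\beta\frac{|A|}{|\Omega|}\le\Lambda\,\Hb(A),
 \qquad\text{where}\quad
 1\le\Lambda:=\frac{\omega_nD^n}{|\Omega|}\le\big(2^sC_JD^{1-s}\big)^n.
\end{equation}
The upper bound for $\Lambda$ holds because $|\Omega|\ge\omega_nd(x_J)^n$, while
\eqref{john} at $t=1$ gives $(D/2)^s\le C_Jd(x_J)$.

For $f\in L^1(\Omega)$, let $\mathcal L_f$ be the set of $x\in\Omega$ for which
there is a real number $f^*(x)$ with $r^{-n}\int_{B(x,r)}|f-f^*(x)|\to0$ as
$r\to0$. This defines $f^*$ on $\mathcal L_f$, and $f^*=f$ almost everywhere by
the Lebesgue differentiation theorem. Level sets of $f^*$ are subsets of
$\mathcal L_f$.

\subsection{Fractional energy and admissible balls}
Let $\nu_f$ be the measure
\[
 \nu_f(A):=\int_{A\cap\Omega}\int_{|x-y|<\tau d(y)}
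 \frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\,dx\,dy,
\]
whose total mass is $[f]_{\delta,\tau}$. Call a ball $B=B(z,r)$
\emph{admissible} if $z\in\Omega$ and $0<r\le\tau d(z)/3$. Any two points $x,y$
of such a ball satisfy $|x-y|<\frac23\tau d(z)<\tau d(y)$, so
\begin{equation}\label{admissible}
 \int_B\int_B\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\,dx\,dy\le\nu_f(B).
\end{equation}
We write $B_0:=B(x_J,\tau d(x_J)/3)$.

\section{Geometric Boxing inequality}\label{sec:geometric}

We begin with the estimate that produces the BBM factor.

\begin{lem}\label{half}
Let $B\subset\IR^n$ be a ball of radius $r$, and let $E$ be a measurable set
with $|E\cap B|=|B|/2$. Then, with $C_0:=2^{n+3}\omega_n^{-2}$,
\[
 r^{n-\delta}\le C_0(1-\delta)\int_B\int_B
 \frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+\delta}}\,dx\,dy.
\]
\end{lem}

\begin{proof}
Denote the integrand by $k(x,y)$ and the double integral by $I$. We may assume
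$I<\infty$. For the midpoint $w=(x+y)/2$, the triangle inequality gives
\[
 k(x,y)\le2^{-n-\delta}\big(k(x,w)+k(y,w)\big).
\]
By symmetry, the two terms on the right have the same integral over
$(x,y)\in B\times B$. For fixed $x$, the point $w$ runs over the ball
$B_x:=\frac12(x+B)\subset B$, and $dy=2^n\,dw$. Hence
\[
 2^{\delta-1}I\le\int_B\int_{B_x}k(x,w)\,dw\,dx.
\]
Subtracting both sides from $I$, we obtain
\begin{equation}\label{leftover}
 \int_B\int_{B\setminus B_x}k(x,w)\,dw\,dx\le(1-2^{\delta-1})I\le(1-\delta)I.
\end{equation}
For each $x\in B$, the set $\{w\in B:\chi_E(w)\ne\chi_E(x)\}$ has measure
$|B|/2$, whereas $|B_x|=2^{-n}|B|\le|B|/4$. So $k(x,\cdot)\ge(2r)^{-n-\delta}$
on a subset of $B\setminus B_x$ of measure at least $|B|/4$. The left side of
\eqref{leftover} is therefore at least
$\frac14|B|^2(2r)^{-n-\delta}\ge r^{n-\delta}/C_0$.
\end{proof}

Put $K:=\max\{3C_J/\tau,\,D^{s-1}\}$ and $C_1:=(5K)^nC_0$.

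\begin{prop}\label{cover}
If $E\subset\Omega$ is measurable and $|E\cap B_0|\le|B_0|/2$, then $E^{(1)}$
has a covering by balls $B(x_i,r_i)$ with
\[
 \sum_ir_i^\beta\le C_1(1-\delta)\,\PP(E,\Omega).
\]
\end{prop}

\begin{proof}
Let $x\in E^{(1)}$, and let $\sigma$ be a curve as in \eqref{john}. We first
inflate a ball at $x$ and then slide it to $B_0$. That is, we run through
\[
 B(x,r),\quad 0<r\le\tfrac\tau3d(x),\qquad\text{followed by}\qquad
 B\big(\sigma(t),\tfrac\tau3d(\sigma(t))\big),\quad0\le t\le1.
\]
All these balls are admissible. Their centers and radii vary continuously, and
hence so does the proportion of the ball occupied by $E$. This proportion tends
to $1$ at the start and is at most $1/2$ at the end. Thus it equals $1/2$ for
some ball $B(z,r)$ of the family.

Set $\rho:=(Kr)^{1/s}$. Then $x\in B(z,\rho)$, since either $z=x$ or
$|z-x|^s<C_Jd(z)=3C_Jr/\tau\le\rho^s$. Also $r\le\rho$, since
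$r^s\le D^{s-1}r\le\rho^s$. By Lemma \ref{half} and \eqref{admissible},
\[
 \rho^\beta=(Kr)^{n-\delta}\le K^nC_0(1-\delta)\,\nu_{\chi_E}\big(B(z,\rho)\big).
\]
As $x$ varies, the balls $B(z,\rho)$ cover $E^{(1)}$, and their radii are at
most $(KD)^{1/s}$. Choose disjoint balls $B(z_i,\rho_i)$ among them such that
the balls $B(z_i,5\rho_i)$ cover $E^{(1)}$. Then
\[
 \sum_i(5\rho_i)^\beta
 \le C_1(1-\delta)\sum_i\nu_{\chi_E}\big(B(z_i,\rho_i)\big)
 \le C_1(1-\delta)\,\PP(E,\Omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
Let $\mathcal N_U:=U\setminus U^{(1)}$. This set is null, and it is empty if $U$
is open. We prove \eqref{eq:geometric} with $C=\Lambda C_1/(1-\gamma)$, which by
\eqref{volume} is bounded in terms of $n,\tau,s,\gamma,C_J$ and $D$.

If $|U\cap B_0|\le|B_0|/2$, apply Proposition \ref{cover} to $U$.

Otherwise the proposition applies to $E:=\Omega\setminus U$. This set satisfies
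$\PP(E,\Omega)=\PP(U,\Omega)$ and $|E^{(1)}|=|E|\ge(1-\gamma)|\Omega|$. Thus
\eqref{volume} gives
\[
 (1-\gamma)D^\beta\le\Lambda\,\Hb(E^{(1)})
 \le\Lambda C_1(1-\delta)\,\PP(U,\Omega),
\]
and the single ball $B(x_J,D)$ is the required covering of $U$.
\end{proof}

\section{Functional Boxing inequality and Lebesgue points}\label{sec:functional}

We now integrate Proposition \ref{cover} over level sets, splitting at a median
in the usual way (compare \cite[Section 4]{MPW}). Since
$|f(x)-f(y)|=\int_\IR|\chi_{\{f>t\}}(x)-\chi_{\{f>t\}}(y)|\,dt$, Tonelli's
theorem gives the coarea formula (see Visintin \cite{Visintin})
\begin{equation}\label{coarea}
 [f]_{\delta,\tau}=\int_\IR\PP(\{f>t\},\Omega)\,dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{functional}]
Choose $m\in\IR$ such that each of $\{f>m\}$ and $\{f<m\}$ fills at most half
of $B_0$. Put $E_t:=\{f>t\}$ for $t>m$ and $E_t:=\{f\le t\}$ for $t<m$.
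Proposition \ref{cover} applies to every $E_t$, so \eqref{coarea} yields
\begin{equation}\label{levels}
 \int_\IR\Hb(E_t^{(1)})\,dt\le C_1(1-\delta)[f]_{\delta,\tau}.
\end{equation}
The integrand is measurable, being monotone on each side of $m$. By Chebyshev's
inequality, $\{|f-f^*(x)|<\varepsilon\}$ has density $1$ at $x$ for all
$x\in\mathcal L_f$ and $\varepsilon>0$. Hence
$\{|f^*-m|>t\}\subset E_{m+t}^{(1)}\cup E_{m-t}^{(1)}$ for $t>0$, and
\[
 J:=\int_\Omega|f^*-m|\,d\Hb\le C_1(1-\delta)[f]_{\delta,\tau}.
\]
It remains to replace $m$ by $f_\Omega$. Let $b:=|f_\Omega-m|$. By
\eqref{volume},
\[
 D^\beta b\le\frac{D^\beta}{|\Omega|}\int_0^\infty\big|\{|f^*-m|>t\}\big|\,dt
 \le\Lambda J.
\]
The set $\{|f^*-f_\Omega|>t\}$ always has content at most $D^\beta$, and for
$t>b$ it lies in $\{|f^*-m|>t-b\}$. Therefore
\[
 \int_\Omega|f^*-f_\Omega|\,d\Hb\le D^\beta b+J
 \le(1+\Lambda)C_1(1-\delta)[f]_{\delta,\tau}.\qedhere
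\]
\end{proof}

The next proposition shows that Theorem \ref{functional} remains true however
$f^*$ is defined outside $\mathcal L_f$. The result is known; see
\cite[Proposition 3.1]{PS} and \cite[Section 4]{HLLW}. We include a direct
proof, modelled on the treatment of BV functions in \cite[Section 5.9]{EG}. It
uses the following standard fact \cite[Section 2.4.3]{EG}: if $g\in L^1(\IR^n)$
and $0\le\alpha<n$, then $r^{-\alpha}\int_{B(x,r)}|g|\to0$ as $r\to0$ for all
$x$ outside a set of zero $\alpha$-dimensional Hausdorff measure.

\begin{prop}\label{lebesgue}
If $f\in L^1(\Omega)$ and $[f]_{\delta,\tau}<\infty$, then
$\Hb(\Omega\setminus\mathcal L_f)=0$.
\end{prop}

\begin{proof}
Write $\osc(u,B):=|B|^{-2}\int_B\int_B|u(y)-u(z)|\,dy\,dz$. For an admissible
ball $B$ of radius $r$, \eqref{admissible} gives
$\osc(u,B)\le C_0r^{\delta-n}\nu_u(B)$. If $[u]_{\delta,\tau}<\infty$, then
$\nu_u$ has an integrable density. The fact just quoted, with
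$\alpha=n-\delta\le\beta$, then shows that
\begin{equation}\label{vmo}
 \lim_{r\to0}\osc(u,B(x,r))=0
\end{equation}
for all $x\in\Omega$ outside an $\Hb$-null set.

By \eqref{coarea}, there is a countable dense set $T\subset\IR$ with
$\PP(\{f>t\},\Omega)<\infty$ for $t\in T$. Discard the points where \eqref{vmo}
fails for $u=f$ or for some $u=\chi_{\{f>t\}}$ with $t\in T$. Discard also
$\bigcap_{t>m}E_t^{(1)}$ and $\bigcap_{t<m}E_t^{(1)}$, which are $\Hb$-null by
\eqref{levels}. We show that each remaining point $x$ lies in $\mathcal L_f$.

For $t\in T$, let $\theta(r)$ be the proportion of $B(x,r)$ occupied by
$\{f>t\}$. Then \eqref{vmo} reads $2\theta(r)(1-\theta(r))\to0$. As $\theta$ is
continuous, $\{f>t\}$ has density $0$ or $1$ at $x$. This density is
nonincreasing in $t$, and both values occur because $x$ lies in neither of the
two intersections. Let $a\in\IR$ be the supremum of those $t\in T$ for which it
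is $1$. For each $\varepsilon>0$, the set $G:=\{|f-a|\le\varepsilon\}$ then has
density $1$ at $x$, so it fills at least half of $B=B(x,r)$ for small $r$.
Averaging $|f(y)-a|\le|f(y)-f(z)|+\varepsilon$ over $y\in B$ and $z\in G\cap B$,
we get
\[
 \frac1{|B|}\int_B|f-a|\le2\osc(f,B)+\varepsilon.
\]
Letting $r\to0$ and then $\varepsilon\to0$ gives $x\in\mathcal L_f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trace}]
Since $t\mapsto t^{1/q}$ is subadditive, the growth condition gives
$\mu(A)^{1/q}\le C_\mu^{1/q}\Hb(A)$. By Proposition \ref{lebesgue}, $f^*$ is
defined $\mu$-almost everywhere in $\Omega$, and it is $\mu$-measurable as a
limit of averages over balls. Minkowski's integral inequality gives
\[
 \|f^*-f_\Omega\|_{L^q(\Omega,d\mu)}
 \le\int_0^\infty\mu(\{|f^*-f_\Omega|>t\})^{1/q}\,dt
 \le C_\mu^{1/q}\int_\Omega|f^*-f_\Omega|\,d\Hb,
\]
and Theorem \ref{functional} finishes the proof.
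\end{proof}

\section{Special domains: the case $s=1$}\label{sec:special}

For $1$-John domains, and so for bounded Lipschitz domains, we have
$K=3C_J/\tau$ and $\Lambda\le(2C_J)^n$. Theorems \ref{geometric}
and \ref{functional} then hold with the constants
\[
 \frac{C_0}{1-\gamma}\Big(\frac{30\,C_J^2}{\tau}\Big)^n
 \qquad\text{and}\qquad
 2C_0\Big(\frac{30\,C_J^2}{\tau}\Big)^n,
\]
respectively, where $C_0=2^{n+3}\omega_n^{-2}$. This recovers the independence
of $\diam\Omega$ noted in \cite[Section 7]{HLLW}.

\end{document}
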